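\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theointro}{Theorem}
\newtheorem{corointro}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\hcan}{\widehat{h}}
\newcommand{\eps}{\varepsilon}

\title[The height bound for CM Drinfeld modules]
{A short proof of the lower bound for the canonical height
of Drinfeld modules with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauch\`ere bounded from below the canonical height of a CM Drinfeld module on
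central extensions of a field with bounded local degrees at one finite place.
We give a short proof of his theorem, with a better exponent. Torsion is
removed by a Frobenius element at a second place, which replaces Hayes'
explicit class field theory and a pigeonhole argument. Complex multiplication
serves only to guarantee good reduction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Write $A=\F_q[T]$ and $k=\F_q(T)$, and fix an algebraic closure $\kbar$.
A Drinfeld $A$-module $\phi$ over $\kbar$ carries a canonical height
$\hcan_\phi$, constructed by L.~Denis \cite{Den}, whose zeros are the torsion
points. In the terminology of \cite{Bau}, modelled on \cite{BZ}, a subfield of
$\kbar$ has property (B,$\phi$) when $\hcan_\phi$ stays away from zero on its
non-torsion points.

S.~David and A.~Pacheco \cite{DP} established this property for the maximal
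abelian extension of any finite extension of $k$. When $\phi$ has complex
multiplication (CM), H.~Bauch\`ere \cite[Th\'eor\`eme~1]{Bau} treated a larger
class of fields, the one studied for the multiplicative group by F.~Amoroso,
S.~David and U.~Zannier \cite{ADZ}. We give a new proof of his theorem, in a
sharper form.

\begin{theointro}\label{th1}
For every CM Drinfeld $A$-module $\phi$ over $\kbar$ there is a constant
$c_1>0$, depending on $\phi$ alone, with the following property. Consider a
finite extension $K/k$, a finite or infinite Galois extension $L/K$, a central
subgroup $H$ of $\Gal(L/K)$, and its fixed field $E=L^H$. Suppose that a finite
place $v$ of $K$ and an integer $d_0$ satisfy $[E_w:K_v]\le d_0$ for all places
$w\mid v$ of $E$. Then every non-torsion point $\alpha\in L$ satisfies
\[
 \hcan_\phi(\alpha)\ \ge\ q^{-c_1\,(d_0\deg v+[K:k])}
 \ \ge\ q^{-2c_1\,\deg v\;d_0^2\,[K:k]}.
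\]
In particular, $L$ has property \textup{(B,$\phi$)}.
\end{theointro}

The last expression is the bound of \cite{Bau}, with $c_0=2c_1$. For abelian
extensions, the exponent obtained there is quadratic in $[K:k]$. It now becomes
linear.

\begin{corointro}\label{cor1}
With $\phi$ as above and $K/k$ finite, every non-torsion point $\alpha\in\Kab$
satisfies $\hcan_\phi(\alpha)\ge q^{-2c_1[K:k]}$.
\end{corointro}

\begin{proof}
Take $E=K$, $d_0=1$, and $v$ above $T$, so that $\deg v\le[K:k]$.
\end{proof}

Like \cite{Bau}, we follow the scheme of \cite{AD,AZ1,AZ2,ADZ}. One makes a
point $v$-adically small, using a Frobenius element in the unramified case and
an inertia element $\eta\in H$ in the ramified case. Centrality spreads the
estimate to all conjugates, and the product formula concludes. The main
obstacle is that $\eta(\alpha)-\alpha$ may be a torsion point. The remedy,
which comes from \cite{AZ2}, is to apply to $\alpha$ an operator that commutes
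with $\eta$ and kills the relevant torsion. In \cite{Bau} this operator is built
from automorphisms fixing $E$. Finding them takes a reduction to
sign-normalized modules over a maximal order, Hayes' description of their
torsion fields, and a pigeonhole argument in a group of residue classes.

Our simplification is that these automorphisms need not fix $E$: since $\eta$ is
central, \emph{any} element of $\Gal(L/K)$ commutes with it. We may therefore
use a Frobenius element at a second place $v'$, where nothing is assumed about
$L/K$. The Cayley--Hamilton theorem then supplies the operator, and the same
construction at $v$ settles the unramified case. The argument uses only good
reduction, and proves the following statement, from which Theorem~\ref{th1}
will be deduced. The terminology and the constant $\gamma(\psi)$ are explained
in \S\ref{sec:prelim}.

\begin{theointro}\label{th2}
Let $\psi$ be a monic Drinfeld $A$-module of rank $r$ over a finite extension
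$K$ of $k$. Assume that $\psi$ is integral at two finite places $v,v'$ of $K$
lying over different primes of $A$. Let $L/K$ be a finite Galois extension with
group $G$, let $H$ be a central subgroup of $G$, and put $E=L^H$. If
$[E_w:K_v]\le d_0$ for all $w\mid v$, then every non-torsion point
$\alpha\in L$ satisfies
\[
 \hcan_\psi(\alpha)\ \ge\ q^{-r\,(6d_0\deg v+2\deg v'+8\gamma(\psi)[K:k])}.
\]
\end{theointro}

The other ingredients have precedents. The characteristic polynomial of
Frobenius is used for the unramified case in \cite{Sil,BS}. For Drinfeld modules
it is studied in \cite{Gek}, and the determinant in Lemma~\ref{frob} is a known
expression for it (see \cite{CL}). Lemma~\ref{ram} is a form of
\cite[Proposition~2.3]{AZ2}, and Lubin--Tate theory is used for such
inequalities in \cite{Hab}, for example. Proposition~\ref{height} combines the
acceleration step of \cite{ADZ,Bau} with the familiar principle that most
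conjugates of a small point are almost units. Over number fields, congruences
are played against equidistribution in a similar spirit in \cite{FP}. All these
steps are proved below. Apart from the basic properties of Drinfeld modules and
heights, we quote only the Lubin--Tate description of the abelian extensions of
a local field.

Section~\ref{sec:prelim} fixes notation and recalls classical facts.
Theorem~\ref{th2} is proved in \S\ref{sec:th2}, and Theorem~\ref{th1} in
\S\ref{sec:th1}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Places and degrees}
A place $v$ of a finite extension $K/k$ is identified with its valuation,
normalized by $v(K^*)=\Z$ unless stated otherwise. It is \emph{finite} if
$v(T)\ge0$. Its residue field has $q^{\deg v}$ elements. If $v$ lies over the
prime $P$ of $A$, then $\deg P\le\deg v\le[K:k]\deg P$. The symbol $|\cdot|$
always means the absolute value of a real number.

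\subsection{Drinfeld modules}
Let $\tau$ be the map $x\mapsto x^q$. A Drinfeld $A$-module of rank $r\ge1$ is
an $\F_q$-algebra homomorphism $a\mapsto\psi_a$ from $A$ to $\kbar\{\tau\}$ with
\[
 \psi_T=T+g_1\tau+\dots+g_r\tau^r,\qquad g_r\ne0.
\]
We call $\psi$ \emph{monic} if $g_r=1$, and \emph{integral} at a finite place
$u$ if $u(g_i)\ge0$ for all $i$. When both conditions hold and $a\in A$ is
monic, $\psi_a(x)=ax+\dots+x^{q^{r\deg a}}$ has $u$-integral coefficients. The
torsion points are then $u$-integral. We write $\psi[P^\infty]$ for the set of
points killed by some $\psi_{P^j}$.

\subsection{Endomorphisms}
The centralizer $\End(\psi)$ of $\psi_T$ in $\kbar\{\tau\}$ is a commutative
domain and a free $A$-module of rank at most $r$ \cite[\S4.7]{Gos}. The module
$\psi$ has CM if this rank equals $r$. It is classical that CM modules have
potentially good reduction (cf.\ \cite[\S7]{Dri}). This fact is needed only in
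\S\ref{sec:th1}, and we include a direct proof for completeness.

\begin{lemm}\label{cm}
A monic CM Drinfeld module $\psi$ is integral at every finite place.
\end{lemm}

\begin{proof}
Suppose this fails at $u$, and extend $u$ to $\kbar$. Choose $c\in\kbar$ with
$u(c)=\max_i\,(-u(g_i))/(q^i-1)>0$, and put $\rho=c^{-1}\psi c$. Then $\rho_T$
has integral coefficients, and its reduction has degree $s$ in $\tau$, with
$1\le s<r$.

Call a polynomial in $\tau$ primitive if it is integral with nonzero reduction.
Products of primitive polynomials are primitive. Write a nonzero endomorphism
of $\rho$ as $bf_0$, and write $\rho_Tb=b'f_1$, with $b,b'\in\kbar$ and
$f_0,f_1$ primitive. From $bf_0\rho_T=b'f_1f_0$ we get
$u(b)=u(b')\le q^su(b)$, so $u(b)\ge0$. Thus $\End(\rho)$ can be reduced at
$u$. Reduction is injective, because a nonzero endomorphism divides some
$\rho_a$ with $a\neq0$, and $\rho_a$ has nonzero reduction. The image
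$R\subset\overline{\F}_q\{\tau\}$ is therefore commutative and free of rank $r$
over $A$. Multiplication by $T$ raises degrees by $s$, so the space $R_N$ of
elements of degree at most $N$ satisfies $\dim_{\F_q}R_N\ge rN/s-O(1)$.

Let $\delta$ be the gcd of the degrees of the nonzero elements of $R$. If
$b_1\tau^i$, $b_2\tau^i$ and $b_3\tau^j$ are leading terms of elements of $R$,
commutativity gives $b_1^{q^j-1}=b_3^{q^i-1}=b_2^{q^j-1}$. Varying $j$, we find
$b_1/b_2\in\F_{q^\delta}$. So each degree contributes at most $\delta$ to
$\dim_{\F_q}R_N$, and only multiples of $\delta$ contribute. Hence
$\dim_{\F_q}R_N\le N+\delta$, which contradicts $s<r$ for large $N$.
\end{proof}

\subsection{Lubin--Tate theory}\label{sec:LT}
Let $F$ be a local field with uniformizer $\pi$ and residue field $\F_Q$, and
let $F_0$ be its maximal unramified extension. Choose
$\lambda_0=0$, $\lambda_1\ne0$, $\lambda_2,\dots$ with
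\[
 \lambda_j^Q+\pi\lambda_j=\lambda_{j-1}\qquad(j\ge1),
\]
and put $F_j=F_0(\lambda_j)$. Then the maximal abelian extension of $F$ is
$\bigcup_jF_j$, and the valuation ring of $F_j$ is $\Ocal_{F_0}[\lambda_j]$,
because $\lambda_j$ is a root of an Eisenstein polynomial over $F_0$ for
$j\ge1$. See \cite{LT} or \cite[Chapter~V, \S5]{Neu}.

\subsection{Heights}
The Weil height of $x$ in a finite extension $L/k$ is
\[
 h(x)=\frac1{[L:k]}\sum_u\deg u\,\max\{0,-u(x)\},
\]
where $u$ runs over the places of $L$. For $x\ne0$, the product formula gives
$2h(x)=[L:k]^{-1}\sum_u\deg u\,|u(x)|$.

Suppose that $L/K$ is Galois with group $G$. Let $w$ be a valuation of $L$ whose
restriction to $K$ is \emph{equal} to $v$, and let $e,f$ be its ramification
index and residue degree. Each place $u\mid v$ has degree $f\deg v$, and equals
$e\cdot(w\circ g)$ for exactly $ef$ elements $g\in G$. Keeping only these
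places, we obtain
\begin{equation}\label{eq:weil}
 2h(x)\ \ge\ \frac{\deg v}{[K:k]}\cdot\frac1{\#G}\sum_{g\in G}|w(gx)|
 \qquad(x\in L^*).
\end{equation}

The canonical height is $\hcan_\psi(x)=\lim_jq^{-rj}h(\psi_{T^j}(x))$. By
\cite{Den}, there is a constant $\gamma(\psi)\ge1$ such that, for
$x,y\in\kbar$ and $a\in A\setminus\{0\}$,
\begin{gather*}
 |\hcan_\psi(x)-h(x)|\le\gamma(\psi),\qquad
 \hcan_\psi(\psi_a(x))=q^{r\deg a}\,\hcan_\psi(x),\\
 \hcan_\psi(x\pm y)\le\hcan_\psi(x)+\hcan_\psi(y).
\end{gather*}
The definition shows that $\hcan_\psi$ is invariant under automorphisms fixing
the coefficients of $\psi_T$, and that
$\hcan_{z\psi z^{-1}}(zx)=\hcan_\psi(x)$ for $z\in\kbar^*$.

\section{Proof of Theorem \ref{th2}}\label{sec:th2}

We keep the notation of Theorem~\ref{th2}, and abbreviate $\hcan=\hcan_\psi$,
$\gamma=\gamma(\psi)$ and $D=[K:k]$. Let $P$ be the monic prime of $A$ below
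$v$. Fix a valuation $w$ of $L$ whose restriction to $K$ equals $v$.

\subsection{Metric inequalities}

The first lemma will be used twice, once above $v'$ and once above $v$.

\begin{lemm}\label{frob}
Let $M/K$ be a finite Galois extension, and $u$ a place of $M$ above $v$ or
$v'$. Let $\sigma\in\Gal(M/K)$ fix $u$ and induce $x\mapsto x^{q^n}$ on its
residue field, with $n\ge1$. Then there is a map $\Theta:M\to M$ of the form
$\Theta=\sum_i\psi_{a_i}\sigma^i$, with $a_i\in A$, such that for all $x\in M$:
\begin{enumerate}
 \item if $u(x)\ge0$, then $u(\Theta x)>0$;
 \item if $\Theta x$ is a torsion point, then so is $x$;
 \item $\hcan(\Theta x)\le q^{2rn}\,\hcan(x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\sigma$ fixes $K$, the reduction $f$ of $\psi_T$ at $u$ lies in
$B=\F_{q^n}\{\tau\}$. The element $X=\tau^n$ is central in $B$, and
$1,\tau,\dots,\tau^{n-1}$ is a basis of $B$ as a left $\F_{q^n}[X]$-module.
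Right multiplication by $f$ is linear, and the entries of its matrix have
degree at most $r$ in $X$. Its characteristic polynomial $\chi(T,X)$ is thus
monic of degree $n$ in $T$, and of degree at most $rn$ in $X$.

In the basis $\tau,\dots,\tau^n$ of $B[X^{-1}]$, the same map has the matrix
obtained by applying $c\mapsto c^q$ to the coefficients of all entries. Hence
$\chi$ has coefficients in $\F_q$. Write $\chi=\sum_{i=0}^{rn}a_iX^i$ with
$a_i\in A$ of degree at most $n$, and set
\[
 \Theta=\chi(\psi_T,\sigma)=\sum_{i=0}^{rn}\psi_{a_i}\sigma^i.
\]

On the residue field, $\Theta$ induces $\chi(f,\tau^n)$, which vanishes by the
Cayley--Hamilton theorem. This proves (1).

Let $N$ be the order of $\sigma$. The ring $\F_q[T,X]/(\chi,X^N-1)$ is finite,
because $\chi$ is monic in $T$. So some nonzero $a\in A$ is congruent modulo
$X^N-1$ to a multiple $\xi\chi$ of $\chi$. Then
$\psi_a(x)=\xi(\psi_T,\sigma)(\Theta x)$, and (2) follows.

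Finally, $\hcan(\Theta x)\le(rn+1)\,q^{rn}\,\hcan(x)\le q^{2rn}\,\hcan(x)$.
\end{proof}

\begin{lemm}\label{ram}
Let $F$ be a local field of positive characteristic, with uniformizer $\pi$ and
residue field $\F_Q$, and extend its valuation $w$ to an algebraic closure. If
$F'/F$ is finite, abelian and ramified, then some $\eta\ne\id$ in $\Gal(F'/F)$
satisfies
\[
 w(\eta x-x)\ \ge\ \frac{w(\pi)}{Q}+2\min\{0,w(x)\}
 \qquad\text{for all }x\in F'.
\]
\end{lemm}

\begin{proof}
In the notation of \S\ref{sec:LT}, take the least $j$ with $F'\subseteq F_j$.
Then $j\ge1$, and some $\eta\in\Gal(F_j/F_{j-1})$ is nontrivial on $F'$. The
polynomial $Y^Q+\pi Y$ is additive, so $\eta\lambda_j-\lambda_j$ is one of its
nonzero roots, and has valuation $w(\pi)/(Q-1)$. This element divides
$\eta x-x$ for every $x\in\Ocal_{F_0}[\lambda_j]$, which settles the case
$w(x)\ge0$. If $w(x)<0$, use $\eta x-x=-x\,\eta(x)\,(\eta(x^{-1})-x^{-1})$.
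\end{proof}

\subsection{A lower bound for the canonical height}

\begin{prop}\label{height}
Let $0<\eps\le1$ and $x\in L\setminus\psi[P^\infty]$. If $|w(gx)|\ge\eps$ for at
least half of the elements $g\in G$, then
\[
 \hcan(x)\ \ge\ \eps^r\,q^{-r(\deg v+8\gamma D)}.
\]
\end{prop}

\begin{proof}
Let $c\tau^j$ be the lowest nonzero term of the reduction of $\psi_P$ at $v$.
We have $j\ge1$, since $v(P)>0$. The coefficient of $\tau^j$ in
$\psi_P\psi_T=\psi_T\psi_P$ gives $T^{q^j}\equiv T\pmod P$, so $j\ge\deg P$.
Thus the coefficients of $\tau^i$ in $\psi_P$ have valuation at least $1$ for
$i<\deg P$. It follows that
\begin{equation}\label{eq:step}
 |w(\psi_P(y))|\ \ge\ \min\bigl\{|w(y)|+1,\ q^{\deg P}\,|w(y)|\bigr\}
\end{equation}
for $y\in L\setminus\psi[P^\infty]$ with $w(y)\ge0$. This also holds when
$w(y)<0$, for then $w(\psi_P(y))=q^{r\deg P}w(y)$.

Let $m\ge0$ be the least integer with $q^{m\deg P}\eps\ge1$, and let
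$l=\lfloor8\gamma D/\deg v\rfloor$. Start from $|w(y)|\ge\eps$. By
\eqref{eq:step}, $m$ applications of $\psi_P$ bring $|w|$ to at least $1$, and
each further application adds at least $1$. So the nonzero point
$x'=\psi_{P^{m+l}}(x)$ satisfies $|w(gx')|\ge l+1\ge8\gamma D/\deg v$ for at
least half of the $g\in G$. Now \eqref{eq:weil} gives $h(x')\ge2\gamma$, whence
\[
 q^{r(m+l)\deg P}\,\hcan(x)=\hcan(x')\ \ge\ \gamma\ \ge\ 1.
\]
It remains to note that $q^{m\deg P}\le q^{\deg v}/\eps$ and
$l\deg P\le8\gamma D$.
\end{proof}

\subsection{The auxiliary place}

Choose a place $w'\mid v'$ of $L$. Its decomposition group maps onto the Galois
group of the residue extension, whether or not $w'$ is ramified. It therefore
contains an element $\sigma'$ inducing $x\mapsto x^{q^{\deg v'}}$. Let
$\Theta':L\to L$ be the map attached to $\sigma'$ by Lemma~\ref{frob}. Since
$H$ is central, $\Theta'$ \emph{commutes with $H$}.

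\begin{lemm}\label{aux}
The image of $\Theta'$ contains no nonzero point of $\psi[P^\infty]$.
\end{lemm}

\begin{proof}
Suppose that $y=\Theta'x$ is a nonzero torsion point. By Lemma~\ref{frob}(2),
$x$ is a torsion point, hence $w'$-integral. By Lemma~\ref{frob}(1),
$w'(y)>0$. As $w'(P)=0$, the term $P^jy$ has smaller valuation than every other
term of $\psi_{P^j}(y)$. So $\psi_{P^j}(y)\ne0$ for all $j$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Let $\alpha\in L$ be a non-torsion point, and put $\beta=\Theta'\alpha$. By
Lemma~\ref{frob}, $\beta$ is not a torsion point, and
\begin{equation}\label{eq:beta}
 \hcan(\beta)\le q^{2r\deg v'}\,\hcan(\alpha).
\end{equation}
The field $M=E(\beta)$ is the fixed field of a subgroup of $H$. It is therefore
Galois over $K$ and abelian over $E$. Let $\pi$ be a uniformizer of $E_w$, and
$q^n$ the cardinality of its residue field. Then $w(\pi)\ge1/d_0$ and
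$n\le d_0\deg v$. Set
\[
 \eps=\frac1{3d_0\,q^n}.
\]
We construct a map $\Delta:M\to M$, commuting with $G$, such that:
\begin{enumerate}
 \item[(a)] if $x\in M$ and $w(x)>-\eps$, then $w(\Delta x)\ge\eps$;
 \item[(b)] $\Delta\beta\notin\psi[P^\infty]$;
 \item[(c)] $\hcan(\Delta\beta)\le q^{2rn}\,\hcan(\beta)$.
\end{enumerate}

\smallskip
\emph{Suppose that $M_w/E_w$ is unramified.} Let $\sigma\in\Gal(M/E)$ be the
Frobenius element at $w$, and let $\Delta$ be the map attached to it by
Lemma~\ref{frob}. It commutes with $G$, because $\sigma$ is induced by an
element of $H$. Parts (2) and (3) of the lemma give (b) and (c). The value group
of $M$ is $w(\pi)\Z$, and $\eps\le w(\pi)$. So $w(x)>-\eps$ forces $w(x)\ge0$,
and part (1) gives $w(\Delta x)\ge w(\pi)\ge\eps$. This is (a).

\smallskip
\emph{Suppose that $M_w/E_w$ is ramified.} Restrict to $M$ the automorphism
given by Lemma~\ref{ram}, extend it to an element $\eta\in H$, and put
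$\Delta=\eta-\id$. If $w(x)>-\eps$, the lemma gives
$w(\Delta x)\ge3\eps-2\eps$, which is (a). Since $\eta$ is nontrivial on
$E(\beta)$ and commutes with $\Theta'$, we have
\[
 0\ne\Delta\beta=\Theta'(\eta\alpha-\alpha).
\]
Lemma~\ref{aux} now gives (b). Finally
$\hcan(\Delta\beta)\le2\,\hcan(\beta)$, which gives (c).

\smallskip
In both cases, apply (a) to $x=g\beta$. For each $g\in G$ we get
\[
 |w(g\beta)|\ge\eps\qquad\text{or}\qquad|w(g\Delta\beta)|\ge\eps.
\]
One of these alternatives holds for at least half of $G$. So
Proposition~\ref{height} applies to $\beta$ or, thanks to (b), to
$\Delta\beta$. Either way, (c) and \eqref{eq:beta} yield
\[
 q^{2rn+2r\deg v'}\,\hcan(\alpha)\ \ge\ \eps^r\,q^{-r(\deg v+8\gamma D)}.
\]
Since $3d_0\le q^{2d_0}$ and $n\le d_0\deg v$, we have
$\eps\ge q^{-3d_0\deg v}$, and the theorem follows.\qed

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

Write $\phi_T=T+g_1\tau+\dots+g_r\tau^r$, and choose $z\in\kbar$ with
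$z^{q^r-1}=g_r$. The module $\psi=z\phi z^{-1}$ is monic, has CM, and is defined
over $k_1=k(z,g_1,\dots,g_r)$. By Lemma~\ref{cm} it is integral at every finite
place. Put $t=[k_1:k]$.

Let $\alpha\in L$ be a non-torsion point of $\phi$. Replace $L$ by the Galois
closure $L'$ of $K(\alpha)/K$, and $H$ by its image in $\Gal(L'/K)$. This
replaces $E$ by $E\cap L'$ and preserves the hypotheses, so we may assume that
$L/K$ is finite.

Let $K_1,E_1,L_1$ be the composita of $K,E,L$ with $k_1$, and let $v_1$ be a
place of $K_1$ above $v$. Restriction embeds $\Gal(L_1/K_1)$ in $\Gal(L/K)$ and
sends $\Gal(L_1/E_1)$ into $H$. Hence $\Gal(L_1/E_1)$ is central. Local degrees
do not increase under base change, so those of $E_1/K_1$ above $v_1$ are at most
$d_0$. Moreover, $\deg v_1\le t\deg v$ and $[K_1:k]\le t[K:k]$.

At least one of the primes $T$ and $T+1$ does not lie below $v_1$. Let $v'$ be a
place of $K_1$ above such a prime, so that $\deg v'\le t[K:k]$.
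Theorem~\ref{th2}, applied to the non-torsion point $z\alpha\in L_1$ of $\psi$,
gives
\[
 \hcan_\phi(\alpha)=\hcan_\psi(z\alpha)
 \ \ge\ q^{-rt\,(6d_0\deg v+10\gamma(\psi)[K:k])}.
\]
This proves the first inequality of Theorem~\ref{th1}, with
\[
 c_1=10\,r\,\gamma(\psi)\,[k_1:k].
\]
The second follows from $a+b\le2ab$ for $a,b\ge1$.\qed

\begin{rema}
Let $C$ be the Carlitz module, given by $C_T=T+\tau$. Taking $v\mid T$ and
$v'\mid T+1$ in Theorem~\ref{th2}, we find
$\hcan_C(\alpha)\ge q^{-16\gamma(C)[K:k]}$ for all non-torsion
$\alpha\in\Kab$. The corresponding bound in \cite{Bau} is
$q^{-11q\gamma(C)[K:k]^2}$.
\end{rema}

\begin{rema}
Complex multiplication entered only through Lemma~\ref{cm}. For an arbitrary
$\phi$, the monic module $\psi$ is integral above all primes of $A$ outside a
finite set $S$. Fix two primes $P_1,P_2\notin S$ and use them in place of $T$
and $T+1$. The same proof gives Theorem~\ref{th1} for $\phi$ whenever $v$ does
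not lie above $S$, with $c_1$ multiplied by $\max_i\deg P_i$. Taking
$v\mid P_1$, we see that Corollary~\ref{cor1} holds for every Drinfeld
$A$-module over $\kbar$, with a suitable constant. This is a form of the theorem
of \cite{DP} in which the bound depends only on $\phi$ and $[K:k]$.
\end{rema}

\end{document}
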